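\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\fB}{{\mathfrak B}}
\newcommand{\fR}{{\mathfrak R}}
\newcommand{\fV}{{\mathfrak V}}
\newcommand{\fW}{{\mathfrak W}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\T}{{\mathbb T}}

\begin{document}

\title{On fixed points of self maps of quantized balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

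\begin{abstract}
We study fixed point sets of noncommutative self maps of matrix convex domains. If the first level of the domain is the ball of a Hilbert space, of any dimension, and the domain is invariant under the unitary group of that space, then every nonempty fixed point set is cut out on all levels by the affine relations of its scalar points. Without invariance this fails from dimension three on. For the ball of any reflexive operator space we describe the fixed point sets through the origin and show that they are all linear if and only if those of quadratic maps are. As an application we determine the fixed point sets in quantized Cartan domains of type I.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

By a theorem of Herv\'e \cite{Her} and Rudin \cite{Rud}, the fixed point set of a holomorphic self map of the Euclidean ball $\B_d$ is either empty or the intersection of the ball with an affine subspace. The same is true in the ball of any Hilbert space \cite{GR}. In the ball of a Banach space, Vesentini \cite{Ves} proved that maps fixing the origin have linear fixed point sets if every unit vector is a complex extreme point. Without this condition one meets graphs of nonlinear maps, as Heath and Suffridge \cite{HS} did in the polydisc (see \cite{BM} for balanced domains). For bounded convex domains, Vigu\'e \cite{Vig} and Mazet and Vigu\'e \cite{MV} showed that fixed point sets are holomorphic retracts.

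The Rudin--Herv\'e theorem entered operator algebra theory through the work of Davidson, Ramsey and Shalit \cite{DRS} on multiplier algebras of subvarieties of $\B_d$. Salomon, Shalit and Shamovich \cite{SSS} took up the noncommutative (nc) version of their isomorphism problem, in which $\B_d$ is replaced by the free ball $\fB_d$ of strict row contractions. For this purpose Shamovich \cite{Sha} proved the theorem that is our starting point: if $d<\infty$ and $f$ is an nc self map of $\fB_d$ with $f(0)=0$, then the fixed points of $f$ are exactly the points that satisfy the linear relations of its scalar fixed points. Belinschi and Shamovich \cite{BS} later obtained nc versions of theorems of Vigu\'e and Bedford, and used them to treat subvarieties of $\fB_d$ without scalar points. See also \cite{AK} for nc contraction principles.

The free ball is only one of many quantizations of $\B_d$, and the subject has since moved on to general matrix convex domains \cite{BS} and to balls of operator spaces \cite{SS,SSSS}. The higher levels of these domains are not strictly convex, so the classical theorems do not give linearity there. The argument of \cite{Sha} depends on a similarity of generic tuples to multiples of coisometries, which is special to the row norm. The closing remark of that paper raises the case of quantized Cartan domains of type I.

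In Section \ref{sec:main} we prove two theorems. Theorem \ref{thm:invariant} says that the Rudin--Herv\'e theorem holds in full in \emph{every unitarily invariant matrix convex quantization of a Hilbert ball}: all nonempty fixed point sets are affine and are determined by their first level. The dimension is arbitrary, the map need not fix the origin, and the domain need not have any nonlinear automorphisms. The theorem covers the free ball in infinitely many variables, the balls of all homogeneous Hilbertian operator spaces, and the maximal quantization studied in \cite{BS}. Theorem \ref{thm:operator} assumes no symmetry. It determines \emph{exactly which reflexive operator spaces} satisfy the theorem of \cite{Sha}: the only obstruction is a quadratic map. We verify the criterion for noncommutative $L^p$ spaces with $1<p<\infty$, and for the minimal and maximal structures on every strictly convex reflexive space.

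We use the retraction of Mazet and Vigu\'e and Harris's continuous form of the Schwarz lemma \cite{Har}, and we include proofs of the versions that we need. The idea of pushing infinitesimal symmetries through a retraction comes from the projection principle of Stach\'o \cite{Sta} and Kaup \cite{Kau}. Here it is applied to compare two embeddings of the same retract.

In Section \ref{sec:application} we describe all fixed point sets in quantized Cartan domains of type I, building on the nc ball maps of Helton, Klep, McCullough and Slinglend \cite{HKMS}, and give a consequence for subvarieties. We then show that the hypotheses of the two theorems cannot be dropped. In particular, the natural conjecture that the theorem of \cite{Sha} holds in every quantization of $\B_d$ is true for $d\le 2$ and false for every $d\geq 3$.

\section{Basic Definitions and Notations} \label{sec:notation}

For a complex Banach space $E$ let $M_n(E)=M_n\otimes E$, topologized as $E^{n^2}$, and let $\M(E)=\sqcup_{n\ge1}M_n(E)$. Operators on $E$ act on $\M(E)$ entrywise. Scalar matrices multiply on both sides, so that $\xi^*X\eta\in E$ for $X\in M_n(E)$ and $\xi,\eta\in\C^n$. When the level is clear we write $a$ for the scalar point $a^{\oplus n}$.

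A \emph{matrix convex domain} is a set $\Omega\subset\M(E)$ with nonempty open levels $\Omega(n)$ that is closed under direct sums and under compressions $X\mapsto V^*XV$ by isometries. Its levels are convex. We call $\Omega$ bounded if $\Omega(1)$ is, and then every level is bounded, by polarization. An \emph{affine section} of $\Omega$ is a set $\Omega\cap(a+\M(F))$, where $a\in\Omega(1)$ and $F\subset E$ is a closed subspace.

Let $\B_H$ be the open unit ball of a Hilbert space $H$. A \emph{quantization} of $\B_H$ is a matrix convex domain with $\Omega(1)=\B_H$. It is \emph{invariant} if $U\Omega=\Omega$ for every unitary operator $U$ on $H$.

For an operator space $E$ we write $\fB_E=\{X\in\M(E):\|X\|<1\}$, and refer to \cite{Pis} for background. In $\min(Y)$ the norm of $X$ is the supremum of $\|\xi^*X\eta\|$ over unit vectors $\xi,\eta$. Every bounded map on $\max(Y)$ is completely bounded with the same norm. In orthonormal coordinates, the squared norms of the row space $R$, the column space $C$ and the space $OH$ are $\|\sum X_jX_j^*\|$, $\|\sum X_j^*X_j\|$ and $\|\sum X_j\otimes\overline{X_j}\|$. The norm of $R\cap C$ is the larger of the row and column norms. A unit vector $u$ is \emph{complex extreme} if $\|u+\lambda v\|\le1$ for all $|\lambda|\le1$ implies $v=0$.

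An \emph{nc map} $f\colon\Omega\to\M(E')$ preserves levels, respects direct sums, satisfies $f(S^{-1}XS)=S^{-1}f(X)S$ whenever $X$ and $S^{-1}XS$ are in $\Omega$, and is holomorphic on each level. For an $m$-linear map $\beta\colon E^m\to E'$ and matrices $X^1,\ldots,X^m$ over $E$, put
\[
\beta(X^1,\ldots,X^m)_{ij}=\sum_{k_1,\ldots,k_{m-1}}\beta\bigl(X^1_{ik_1},X^2_{k_1k_2},\ldots,X^m_{k_{m-1}j}\bigr).
\]
At a scalar point $a$, the Taylor expansion of an nc map has the form
\begin{equation}\label{eq:taylor}
f(a+X)=f(a)+\sum_{m\ge1}\beta_m(X,\ldots,X),
\end{equation}
with bounded multilinear maps $\beta_m$ that do not depend on the level \cite{KVV}. In particular, $Df(a^{\oplus n})$ is $Df(a)$ acting entrywise. We write $f^k$ for the iterates of a self map and $\Fix(f)$ for its set of fixed points.

Besides the Cauchy estimates, the Schwarz lemma and the identity theorem in Banach spaces \cite{FV}, we use three elementary facts.
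\begin{enumerate}[(H1)]
\item Let $D$ be a convex domain. A holomorphic map from a domain into $\overline D$ that takes one value in $D$ takes all its values in $D$. This follows from the Hahn--Banach theorem and the maximum principle.
\item Suppose that $u(0)=w(0)=a$ and $u-w=Q+\cdots$, where $Q$ is homogeneous and the dots are terms of higher degree. Then $g\circ u-g\circ w=Dg(a)Q+\cdots$ for every $g$ holomorphic near $a$.
\item Fix once and for all a free ultrafilter on $\N$. A uniformly bounded sequence of holomorphic maps into a reflexive space has a pointwise weak limit along it, which we call its \emph{weak limit}. By Montel's theorem on complex lines, the limit is holomorphic and its homogeneous terms are the weak limits of those of the sequence.
\end{enumerate}
Finally, if $A$ is a power bounded operator on a reflexive space, then $\frac1N\sum_{k<N}A^k$ converges strongly to a projection $P$ onto $\ker(A-I)$ with $PA=P$. We call $P$ the \emph{ergodic projection} of $A$.

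\section{Main Results} \label{sec:main}

We begin with two classical tools. The retraction in the first is that of Mazet and Vigu\'e \cite{MV}.

\begin{lem}\label{lem:retraction}
Let $D$ be a bounded convex domain in a reflexive space and let $f\colon D\to D$ be holomorphic, with a fixed point. There is a holomorphic retraction $\rho$ of $D$ onto $\Fix(f)$ such that the following hold for every $a\in\Fix(f)$, with $A=Df(a)$ and $F=\ker(A-I)$.
\begin{enumerate}[(a)]
\item $A$ is power bounded and $D\rho(a)$ is its ergodic projection $P$.
\item If $f$ fixes all points of $a+F$ near $a$, then $\Fix(f)=D\cap(a+F)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\varphi$ be the weak limit of $\frac1N\sum_{k<N}f^k$. It fixes $\Fix(f)$ pointwise, so it maps $D$ into $D$ by (H1). The weak limit $\rho$ of the iterates $\varphi^k$ has the same two properties. Translate so that $a=0$. By the Cauchy estimates, the terms of a given degree of all self maps of $D$ are uniformly bounded. Thus $A$ is power bounded and $D\varphi(0)=P$.

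We claim that the term $(\varphi^k)_m$ of degree $m$ is eventually independent of $k$. For $m=1$ it equals $P$. If the claim holds in degrees below $m$, then for $k\ge k_0$ we have $(\varphi^{k+1})_m=P(\varphi^k)_m+C$, with $C$ independent of $k$. Hence
\[
(\varphi^{k_0+j})_m=P(\varphi^{k_0})_m+C+(j-1)PC,\qquad j\ge1.
\]
Boundedness forces $PC=0$, which proves the claim. It follows that $D\rho(0)=P$ and, on comparing Taylor series, that $\varphi\circ\rho=\rho$.

Suppose that $f\circ\rho\ne\rho$, and let $Q$ be the lowest nonzero term of $f\circ\rho-\rho$, of degree $m$. By (H2), the term of degree $m$ of $f^k\circ\rho-\rho$ is $S_k=\sum_{j<k}A^jQ$. Since $PS_k=kPQ$ is bounded, $PQ=0$. The averages of $f^k\circ\rho-\rho$ have weak limit $\varphi\circ\rho-\rho=0$, so the averages of $S_k$ have weak limit $0$. Averaging $(I-A)S_k=Q-A^kQ$ now gives $0=Q-PQ=Q$, a contradiction. So $\rho$ retracts $D$ onto $\Fix(f)$.

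Under the hypothesis of (b), $f$ fixes $D\cap F$ by the identity theorem. Suppose that some homogeneous term of $\rho$ is not $F$-valued. Let $\rho_m$ be the first one and let $\sigma$ be the sum of the preceding terms. Near $0$ we have $f\circ\sigma=\sigma$ and $f\circ\rho=\rho$, so $A\rho_m=\rho_m$ by (H2). This contradiction shows that $\rho(D)\subset F$.
\end{proof}

For the finite dimensional case of the next statement, compare \cite{BS}.

\begin{cor}\label{cor:scalar}
Let $\Omega$ be a bounded matrix convex domain over a reflexive space $E$. If an nc self map $f$ of $\Omega$ has a fixed point, then it has a scalar fixed point, and the retractions $\rho$ on the various levels form an nc map.
\end{cor}
\begin{proof}
Suppose that there is a fixed point on level $n$. The map $f$ preserves $\Omega(n)\cap(I_n\otimes E)$. Since $\rho$ is built from $f$ by compositions, averages and weak limits, so does $\rho$. Hence $\rho(z^{\oplus n})$ is a scalar fixed point for any $z\in\Omega(1)$, and $\rho$ is defined on all levels. The same three operations preserve the nc property.
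\end{proof}

The second tool is a version of Harris's inequality \cite{Har}. It contains Cartan's uniqueness theorem for balls.

\begin{lem}\label{lem:harris}
There is an absolute constant $r>0$ such that every holomorphic self map $g$ of the open unit ball of a Banach space satisfies
\[
\|g(x)-x\|\le18\bigl(\|g(0)\|+\|Dg(0)-I\|\bigr),\qquad\|x\|\le r.
\]
\end{lem}
\begin{proof}
First let $g(0)=0$ and put $\delta=\|Dg(0)-I\|$. By the Schwarz lemma, $\|g(x)\|\le\|x\|$ and $\|Dg(0)^j-I\|\le j\delta$. Let $k\geq 1$ satisfy $(k-1)\delta\le1/4$ and put $\mu=\frac1k\sum_{j<k}g^j$. Then $\|D\mu(0)-I\|\le1/4$, so the Cauchy estimates give an absolute $r$ with $\|D\mu(x)-I\|\le1/2$ for $\|x\|\le r$. For such $x$,
\[
\tfrac12\|g(x)-x\|\le\|\mu(g(x))-\mu(x)\|=\tfrac1k\|g^k(x)-x\|\le\tfrac2k.
\]
Taking $k$ as large as allowed gives $\|g(x)-x\|\le16\delta$. In general, apply this to the self map $(g-g(0))/(1+\|g(0)\|)$. It is within $2\|g(0)\|$ of $g$, and its derivative at $0$ is within $\|g(0)\|+\|Dg(0)-I\|$ of $I$.
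\end{proof}

We now turn to invariant quantizations. In the following proposition the unitary group does the work that strict convexity does on the first level.

\begin{prop}\label{prop:rigid}
Let $\Omega$ be an invariant quantization of $\B_H$, let $F\ne0$ be a closed subspace of $H$, and let $a\in\B_H\cap F^\perp$. Suppose that there is a holomorphic retraction $\rho$ of $\Omega(n)$ onto $N=\Omega(n)\cap(a+M_n(F))$. If $g\colon N\to\Omega(n)$ is holomorphic and agrees with the inclusion to first order at $a$, then $g$ is the inclusion.
\end{prop}
\begin{proof}
Let $P_F$ be the orthogonal projection onto $F$. For $\lambda\in\T$ the unitary
\begin{equation}\label{eq:circle}
u_\lambda=\lambda P_F+P_F^\perp
\end{equation}
sends $a+Z\in N$ to $a+\lambda Z$. Hence $B=N-a$ is the open unit ball of an equivalent norm on $M_n(F)$. Write $g(a+Z)=a+Z+h(Z)$, so that $h(0)=0$ and $Dh(0)=0$.

Let $T$ be a bounded skew-adjoint operator on $H$. For real $t$ and $Z\in B$ put
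\[
K_t(Z)=\tfrac12\bigl(e^{tT}g(a+Z)+e^{-tT}(a+Z)\bigr)=\cosh(tT)(a+Z)+\tfrac12e^{tT}h(Z).
\]
By invariance and convexity $K_t$ maps $B$ into $\Omega(n)$, so $g_t=\rho\circ K_t-a$ is a self map of $B$. The value and the derivative of $K_t$ at $0$ differ from those of $Z\mapsto a+Z$ by $O(t^2)$. As $\rho$ is the identity on $N$, we get $\|g_t(0)\|+\|Dg_t(0)-I\|=O(t^2)$. By Lemma \ref{lem:harris}, $g_t(Z)=Z+O(t^2)$ for all small $Z$. Differentiating at $t=0$ gives
\[
D\rho(K_0(Z))\,Th(Z)=0.
\]
This equation is complex linear in $T$, so it holds for every bounded operator $T$ on $H$.

Suppose that $h\neq0$ and let $Q$ be its lowest nonzero term. Since $K_0(0)=a$, we have $D\rho(a)TQ=0$. Take $T=\langle\,\cdot\,,y\rangle e$, with $y\in H$ and $0\ne e\in F$. Then $TQ$ takes values in $M_n(F)$, where $D\rho(a)$ is the identity. Thus $TQ=0$ for all $y$, and $Q=0$, a contradiction.
\end{proof}

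\begin{thm}\label{thm:invariant}
Let $H$ be any Hilbert space, let $\Omega$ be an invariant quantization of $\B_H$, and let $f$ be an nc self map of $\Omega$. Then either $\Fix(f)$ is empty, or there are $a\in\B_H$ and a closed subspace $F\subset H$ such that
\[
\Fix(f)=\Omega\cap(a+\M(F)).
\]
\end{thm}
\begin{proof}
Assume that $\Fix(f)\ne\emptyset$. By Corollary \ref{cor:scalar} there is a scalar fixed point. By the Rudin--Herv\'e theorem for Hilbert balls \cite[Theorem 23.2]{GR}, the fixed points on the first level form a set $\B_H\cap(a+F)$, and we may choose $a\perp F$. Let $A=Df(a)$. Clearly $F\subset\ker(A-I)$. The reverse inclusion follows from Lemma \ref{lem:retraction}(a), since the retraction on the first level takes values in $a+F$.

Fix $n$ and put $N=\Omega(n)\cap(a+M_n(F))$. We first show that $N$ is a retract. With $u_\lambda$ as in \eqref{eq:circle} and $d\lambda$ the normalized measure on $\T$, let
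\[
\bar f=\int_\T u_\lambda^{-1}\circ f\circ u_\lambda\,d\lambda .
\]
This map fixes $a$, so it is a self map of $\Omega(n)$ by (H1). Let $f_m$ be the homogeneous terms of $f$ at $a$. For small $Z\in M_n(F)$,
\[
\bar f(a+Z)=a+\sum_{m\ge1}\int_\T\bigl(\lambda^{m-1}P_F+\lambda^mP_F^\perp\bigr)f_m(Z)\,d\lambda=a+P_FAZ=a+Z.
\]
Moreover, $D\bar f(a)$ is $P_F+P_F^\perp AP_F^\perp$ acting entrywise. If $y\in F^\perp$ and $P_F^\perp Ay=y$, then $Ay=y+x$ with $x\in F$, and $A^ky=y+kx$. Power boundedness gives $x=0$, so $y\in F\cap F^\perp=0$. Thus $\ker(D\bar f(a)-I)=M_n(F)$. By Lemma \ref{lem:retraction}, $N=\Fix(\bar f)$ and $N$ is a retract of $\Omega(n)$.

If $F\ne0$, then Proposition \ref{prop:rigid} applies to $f|_N$ and shows that $f$ fixes $N$ pointwise. If $F=0$, this is trivial. Lemma \ref{lem:retraction}(b), now applied to $f$, shows that $f$ has no other fixed points on level $n$.
\end{proof}

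\begin{rem}\label{rem:two}
Invariance is not needed if $\dim H\le2$. It was not used in the first paragraph of the proof, so by Lemma \ref{lem:retraction}(b) it suffices to see that $f$ fixes the points of $a+M_n(F)$ near $a$. This is trivial if $F=0$. If $F=\C e$, then $f$ fixes $a+Z\otimes e$ for small diagonalizable $Z$, hence for all small $Z$. If $F=H$, then $D\rho(a)=I$, so the range of $\rho$ contains a neighborhood of $a$.
\end{rem}

Next we consider balls of operator spaces, where no symmetry is available. Let $F$ be a closed subspace of an operator space $E$. A \emph{perturbation} of $F$ is an nc map $h\colon\fB_F\to\M(E)$ with $h(0)=0$, $Dh(0)=0$ and
\[
\|X+h(X)\|\le1,\qquad X\in\fB_F.
\]
By (H1), the map $G(X)=X+h(X)$ then takes values in $\fB_E$. If $P$ is a completely contractive projection of $E$ onto $F$, then $P\circ G=\id$ by Cartan's theorem. In this case $h$ takes values in $\M(\ker P)$ and $G(\fB_F)$ is the graph of $h$.

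\begin{prop}\label{prop:graph}
Let $E$ be a reflexive operator space. The fixed point sets of the nc self maps $f$ of $\fB_E$ with $f(0)=0$ are exactly the sets
\[
\{X+h(X):X\in\fB_F\},
\]
where $F$ is the range of a completely contractive projection on $E$ and $h$ is a perturbation of $F$. For a given $f$ one can take $F=\ker(Df(0)-I)$.
\end{prop}
\begin{proof}
Given $P$, $F$ and $h$, the map $G\circ P$ is a retraction onto $G(\fB_F)$.

Conversely, let $f$ be given and let $\rho$ be the nc retraction of Corollary \ref{cor:scalar}. By the Schwarz lemma, $P=D\rho(0)$ is a completely contractive projection onto $F=\ker(Df(0)-I)$. Thus $G=\rho|_{\fB_F}$ has the form $X+h(X)$ for a perturbation $h$, and $G(\fB_F)\subset\Fix(f)$. Put $\sigma=G\circ P\circ\rho$. Then $P\circ\sigma=P\circ\rho$ and $\rho\circ\sigma-\rho\circ\rho=\sigma-\rho$. If $Q$ were the lowest nonzero term of $\sigma-\rho$, the first identity would give $PQ=0$, and the second would give $PQ=Q$ by (H2). Hence $\sigma=\rho$, and every fixed point $X$ equals $G(PX)$.
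\end{proof}

Call a bounded bilinear map $\beta\colon F\times F\to E$ \emph{admissible} if $X\mapsto\beta(X,X)$ is a perturbation, that is, if
\[
\|X+\beta(X,X)\|\le1,\qquad X\in\fB_F.
\]
Strictly upper triangular $3\times3$ matrices show that this perturbation vanishes only if $\beta=0$. The next lemma uses the higher levels to lower the degree of an arbitrary perturbation.

\begin{lem}\label{lem:quadratic}
If a closed subspace $F$ of an operator space has a nonzero perturbation, then it carries a nonzero admissible bilinear map.
\end{lem}
\begin{proof}
Expand the perturbation $h$ as in \eqref{eq:taylor} and choose $m\ge2$ with $\beta_m\ne0$. For $X\in\fB_F$,
\[
X+\tfrac12\beta_m(X,\ldots,X)=\int_\T\bar\lambda\,\bigl(\lambda X+h(\lambda X)\bigr)\bigl(1+\operatorname{Re}\lambda^{m-1}\bigr)\,d\lambda .
\]
The last factor is a probability density, so the left side has norm at most $1$. If $m=2$ we are done. Otherwise choose $y_2,\ldots,y_{m-1}\in\fB_F(1)$ such that
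\[
\beta(x,x')=\tfrac12\beta_m(x,y_2,\ldots,y_{m-1},x')
\]
is not identically zero. Given $X\in\fB_F(n)$, form the $(m-1)\times(m-1)$ block matrix $\widetilde X$ whose blocks in the positions $(1,2),(2,3),\ldots,(m-1,1)$ are $X,y_2^{\oplus n},\ldots,y_{m-1}^{\oplus n}$, and whose other blocks are zero. It is a block diagonal matrix times a permutation, so $\widetilde X\in\fB_F$. The only path of length $m$ from $1$ to $2$ goes once around the cycle and then repeats its first step. Hence the $(1,2)$ block of the contraction $\widetilde X+\frac12\beta_m(\widetilde X,\ldots,\widetilde X)$ is $X+\beta(X,X)$, and $\beta$ is admissible.
\end{proof}

\begin{thm}\label{thm:operator}
For a reflexive operator space $E$ the following are equivalent.
\begin{enumerate}[(i)]
\item Every nc self map $f$ of $\fB_E$ with $f(0)=0$ has $\Fix(f)=\fB_F$, where $F=\ker(Df(0)-I)$.
\item The same holds whenever $f$ is a polynomial of degree at most two.
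\item No range of a completely contractive projection on $E$ carries a nonzero admissible bilinear map.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (i) implies (ii). Assume (ii), and let $\beta$ be admissible on the range $F$ of a completely contractive projection $P$. The map $f(X)=PX+\beta(PX,PX)$ has $Df(0)=P$, and its fixed point set is the graph of $X\mapsto\beta(X,X)$. This graph equals $\fB_F$ only if $\beta=0$, so (iii) holds. Finally, (iii) implies (i) by Proposition \ref{prop:graph} and Lemma \ref{lem:quadratic}.
\end{proof}

Condition (iii) can often be checked on $1\times2$ matrices.

\begin{prop}\label{prop:test}
Suppose that an operator space $E$ satisfies one of the following conditions, or its analog for columns.
\begin{enumerate}[(a)]
\item $\|[u\ \,v]\|>1$ whenever $\|u\|=1$ and $v\ne0$.
\item Every unit vector is complex extreme, and every two dimensional subspace contains a unit vector $u$ and a vector $v\ne0$ with $\|[u\ \,v]\|=1$.
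\end{enumerate}
Then no closed subspace of $E$ carries a nonzero admissible bilinear map.
\end{prop}
\begin{proof}
Let $\beta$ be admissible on $F$. For $X\in M_n(F)$ with $\|X\|\le1$ and a contraction $T\in M_n$ we have
\begin{equation}\label{eq:insert}
\|X+\beta(XT,X)\|\le1.
\end{equation}
Indeed, for unitary $T$ this follows from $XT+\beta(XT,XT)=(X+\beta(XT,X))T$, and every contraction is a convex combination of unitaries.

For unit vectors $u,v\in F$, take $X=\diag(u,v)$ and $T=e_{12}$ in \eqref{eq:insert}. The first row gives $\|[u\ \,\beta(u,v)]\|\le1$. So (a) implies $\beta=0$.

Assume (b). Taking $n=1$ in \eqref{eq:insert} gives $\|u+\lambda\beta(u,u)\|\le1$ for all unit vectors $u\in F$ and $|\lambda|\le1$. Hence $\beta$ is alternating. In a given two dimensional subspace of $F$ choose $u,v$ as in (b). They form a basis, because $\|[u\ \,\lambda u]\|^2=1+|\lambda|^2$. Take $X=\left(\begin{smallmatrix}u&v\\0&0\end{smallmatrix}\right)$ and $T=\lambda e_{21}$. The $(1,1)$ entry in \eqref{eq:insert} gives $\|u+\lambda\beta(v,u)\|\le1$, so $\beta(v,u)=0$. Thus $\beta$ vanishes on every two dimensional subspace, and $\beta=0$.

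For columns, pass to the opposite operator space, in which $(x,y)\mapsto\beta(y,x)$ is admissible.
\end{proof}

\begin{cor}\label{cor:examples}
Statement (i) of Theorem \ref{thm:operator} holds for the following spaces.
\begin{enumerate}[(1)]
\item $OH$ and all complex interpolation spaces $(E_0,OH)_\theta$, $0<\theta<1$. These include the noncommutative $L^p$ spaces of a semifinite trace, $1<p<\infty$, with their natural structure \cite{Pis}.
\item $\min(Y)$, where $Y$ is reflexive and all its unit vectors are complex extreme.
\item $\max(Y)$, where $Y$ is reflexive and strictly convex.
\end{enumerate}
\end{cor}
\begin{proof}
(1) These spaces are reflexive because $OH$ is. In $OH$ we have $\|[u\ \,v]\|^4=\|u\|^4+2|\langle u,v\rangle|^2+\|v\|^4$, and in $E_0$ we have $\|[u\ \,v]\|\ge\max\{\|u\|,\|v\|\}$. By interpolation, $\|[u\ \,v]\|^{s}\ge\|u\|^{s}+\|v\|^{s}$ in $(E_0,OH)_\theta$, with $s=4/\theta$. So condition (a) holds.

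(2) Given a two dimensional subspace, choose an isomorphism $S$ of norm one from the Euclidean space $\C^2$ onto it, and an orthonormal basis $e_1,e_2$ with $\|Se_1\|=1$. Then $\|[Se_1\ \,Se_2]\|=\|S\|=1$, so condition (b) holds.

(3) Let $\|u\|=\|[u\ \,v]\|=1$. Choose $\phi,\psi\in Y^*$ with $\|\phi\|=\phi(u)=1$ and $\psi(u)=0$, and let $\varepsilon>0$. By strict convexity, $|\phi|<1$ on the weakly compact set $\{\|x\|\le1,\ |\psi(x)|^2\ge\varepsilon\}$. Hence there is $c>0$ with $|\phi|^2+c|\psi|^2\le1+c\varepsilon$ on the unit ball. So the map $(\phi,\sqrt c\,\psi)$ from $\max(Y)$ to the two dimensional row space has completely bounded norm at most $(1+c\varepsilon)^{1/2}$. Applying it to $[u\ \,v]$ gives $|\psi(v)|^2\le\varepsilon$. Since $\varepsilon$ and $\psi$ are arbitrary, $v\in\C u$, and therefore $v=0$. So condition (a) holds.
\end{proof}

\section{Applications and Examples} \label{sec:application}

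Let $\fR_{p,q}$ be the ball of the operator space $M_{p,q}$ of $p\times q$ matrices. This is the quantized Cartan domain of type I, and $\fR_{1,d}=\fB_d$. Multiplications by scalar unitaries and linear fractional maps are nc automorphisms of $\fR_{p,q}$, and they act transitively on the first level \cite{HKMS}.

\begin{thm}\label{thm:cartan}
The nonempty fixed point sets of nc self maps of $\fR_{p,q}$ are exactly the images under nc automorphisms of the sets
\[
\bigl\{\diag\bigl(X_1,\ldots,X_r,g(X_1,\ldots,X_r)\bigr):X_i\in\fR_{p_i,q_i}\bigr\}.
\]
Here $r\ge0$, the numbers $p'=p-\sum p_i$ and $q'=q-\sum q_i$ are nonnegative, and $g\colon\prod_i\fR_{p_i,q_i}\to\fR_{p',q'}$ is an arbitrary nc map with $g(0)=0$.
\end{thm}
If $p'$ or $q'$ is zero, the last block only contributes zero columns or rows.
\begin{proof}
Such a set is the range of the retraction that reads off the first $r$ diagonal blocks and substitutes them in the formula.

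Conversely, by Corollary \ref{cor:scalar} we may conjugate by an automorphism and assume that $f(0)=0$. By Proposition \ref{prop:graph}, $\Fix(f)=G(\fB_F)$, where $F$ is completely contractively complemented in $M_{p,q}$ and thus injective. By \cite{Smi}, a finite dimensional injective operator space is completely isometric to a direct sum $W=\bigoplus_{i=1}^rM_{p_i,q_i}$. Let $J\colon W\to F$ be a surjective complete isometry. Since $W$ is its own ternary envelope, $J^{-1}$ extends to a ternary morphism onto $W$ from the ternary ring generated by $F$ \cite[Section 8.3]{BLM}. Up to multiplication by unitaries, this ring is a block diagonal sum of full rectangular matrix spaces with multiplicities, and the morphism selects some of the blocks. We may therefore assume that, in an $(r+1)\times(r+1)$ block decomposition, the first $r$ diagonal blocks of $J(x)$ are $x_1,\ldots,x_r$.

Put $\Gamma=G\circ J$. Its first $r$ diagonal blocks form a self map of $\fB_W$ tangent to the identity, so they equal $X_1,\ldots,X_r$ by Cartan's theorem. It remains to show that the off-diagonal blocks vanish. Fix $i\le r$ and let $k$ be the rest of the $i$th block row of $\Gamma$. Then $k(0)=0$ and $\|[X_i\ \,k(X)]\|\le1$. Let $\beta_m$, $m\ge1$, be the coefficients of $k$ in \eqref{eq:taylor}.

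The flip $\sum e_{ba}\otimes e_{ab}\in M_{q_i,p_i}(M_{p_i,q_i})$ is a unitary matrix. Let $Y\in M_{q_i,p_i}(W)$ be a contraction whose $i$th component is the flip, and let $y_2,\ldots,y_m\in\fB_W(1)$. Let $\widetilde X$ be the square block matrix with $Y,y_2^{\oplus p_i},\ldots,y_m^{\oplus p_i}$ on the superdiagonal and zeros elsewhere. It is a contraction, and the first block row of $\widetilde X_i$ is a coisometry. Hence, for $0<t<1$, the first block row of $k(t\widetilde X)$ has norm at most $\sqrt{1-t^2}$. The last block of that row is $t^m\beta_m(Y,y_2^{\oplus p_i},\ldots,y_m^{\oplus p_i})$. Letting $t\to1$, we get $\beta_m(y,y_2,\ldots,y_m)=0$ for every entry $y$ of $Y$. The entries of all such $Y$ span $W$, so $\beta_m=0$. Thus $k=0$, and the columns are treated in the same way.
\end{proof}

For the free ball, completely isometric isomorphisms between algebras of bounded nc functions on subvarieties are induced by pairs of maps as in the next statement \cite[Theorem 6.12]{SSS}. Such pairs were shown to yield isomorphisms of the ambient balls for finite dimensional free balls in \cite{Sha,BS}, and for homogeneous subvarieties of injective balls in \cite{SS}.

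\begin{cor}\label{cor:varieties}
Let $f\colon\Omega\to\Omega'$ and $g\colon\Omega'\to\Omega$ be nc maps that restrict to mutually inverse bijections between nonempty sets $\fV\subset\Omega$ and $\fW\subset\Omega'$. Assume that neither set lies in a proper affine section.
\begin{enumerate}[(a)]
\item If $\Omega$ and $\Omega'$ are invariant quantizations of Hilbert balls, then $f$ is a biholomorphism of $\Omega$ onto $\Omega'$ with inverse $g$.
\item If $\Omega$ and $\Omega'$ are balls of operator spaces that satisfy the conditions of Theorem \ref{thm:operator}, and $f$ and $g$ send $0$ to $0$, then $f$ is the restriction of a surjective linear complete isometry.
\end{enumerate}
\end{cor}
\begin{proof}
By Theorem \ref{thm:invariant} or Theorem \ref{thm:operator}, $\Fix(g\circ f)$ is an affine section containing $\fV$, so $g\circ f=\id$. Likewise $f\circ g=\id$. In case (b), Cartan's theorem shows that $g(\bar\lambda f(\lambda X))=X$ for $\lambda\in\T$. So $f(\lambda X)=\lambda f(X)$, and $f$ is linear.
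\end{proof}

We finish with three examples. They show, in turn, that one cannot omit invariance from Theorem \ref{thm:invariant}, or the condition $f(0)=0$ or reflexivity from Theorem \ref{thm:operator}. Below, $|\cdot|$ is the Euclidean norm and $\xi,\eta$ are unit vectors.

\begin{example}\label{ex:commutator}
For $d\ge3$ let $E$ be $\C^d$ with the matrix norms
\[
\|X\|=\max\bigl\{\|(X_1,X_2)\|_{R\cap C},\ \|X\|_{\min(\ell^2_d)}\bigr\}.
\]
Then $\fB_E$ is a quantization of $\B_d$. We claim that
\[
f(X)=\bigl(X_1,\ X_2,\ \tfrac12(X_1X_2-X_2X_1),\ 0,\ldots,0\bigr)
\]
is a self map of $\fB_E$. By (H1) it suffices to show that $|\xi^*f(X)\eta|\le1$. A unitary change of the variables $X_1,X_2$ preserves the $R\cap C$ norm and multiplies the commutator by a unimodular number. So we may assume that $\xi^*X_1\eta=t\ge0$ and $\xi^*X_2\eta=0$. Then $|X_1\eta|$ and $|X_1^*\xi|$ lie in $[t,1]$, so $|X_2\eta|$ and $|X_2^*\xi|$ are at most $\sqrt{1-t^2}$. Hence $|\xi^*(X_1X_2-X_2X_1)\eta|\le2\sqrt{1-t^2}$, which proves the claim.

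The scalar fixed points of $f$ form the linear section $x_3=\cdots=x_d=0$, but $\Fix(f)$ is the graph of a commutator. By Remark \ref{rem:two}, the dimension three is the smallest possible.

By \eqref{eq:insert}, the third coordinate may be replaced by $\frac12(X_1qX_2-X_2qX_1)$, where $q=q(X_1,X_2)$ is any free polynomial bounded by $1$ on the ball. Taking for $q$ a small nonzero polynomial identity of $M_n$, we get a fixed point set that is linear on the first $n$ levels but not on all levels.
\end{example}

\begin{example}\label{ex:offcenter}
Write the points of $\M(\C^4)$ as $X=(Z,W,Y)$ with $Z=(Z_1,Z_2)$, and define $E$ by
\[
\|X\|=\max\bigl\{\|(Z,W)\|_{R},\ \|X\|_{\min(\ell^2_4)}\bigr\}.
\]
Then $\fB_E$ is a quantization of $\B_4$ that contains $\fB_4$. A column of two orthonormal vectors has norm one in $R$, hence in $E$. So the column version of Proposition \ref{prop:test}(b) applies, and every self map that fixes $0$ has a linear fixed point set.

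Fix $a,b>0$ with $a^2+b^2=1$. The identity
\[
(I-aW)(I-aW)^*-b^2(I-WW^*)=(aI-W)(aI-W)^*
\]
shows that $\pi(X)=b(I-aW)^{-1}Z$ maps $\fB_E$ into $\fB_2$. Let $p\neq0$ be \emph{any} free polynomial in two variables that vanishes on $\C^2$. We claim that, for small $\varepsilon>0$, the map $G(S)=(bS,aI,\varepsilon p(S))$ sends $\fB_2$ into $\fB_E$.

Only the minimal norm needs checking. We may assume that $\tau=\xi^*\eta\ge0$. Put $s=\xi^*S\eta\in\C^2$ and $\Delta=b^2(1-|s|^2)+a^2(1-\tau^2)$. We have
\[
\sum_j|S_j^*\xi-\bar s_j\eta|^2\le1-|s|^2,\qquad|\xi-\eta|^2\le2(1-\tau^2).
\]
So $|(S_j-s_jI)^*\xi|\le c\sqrt\Delta$, with $c$ depending only on $a$. Since $p(s)=0$, telescoping each monomial gives $p(S)=\sum_j(S_j-s_jI)Q_j$, with $\|Q_j\|$ bounded in terms of $p$ alone. Thus $\varepsilon|\xi^*p(S)\eta|\le\sqrt\Delta$ for some $\varepsilon>0$ that depends only on $a$ and $p$. Therefore $|\xi^*G(S)\eta|^2\le b^2|s|^2+a^2\tau^2+\Delta=1$, and the claim follows from (H1).

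As $\pi\circ G=\id$, the self map $G\circ\pi$ has fixed point set $G(\fB_2)$. This set is not affine.
\end{example}

\begin{example}\label{ex:nonreflexive}
Let $n=65$ and give $\C^{n^2}$ the structure $R\cap C$, with coordinates $Z_{ij}$, $1\le i,j\le n$. Put $h(Z)_{ij}=\frac18\sum_kZ_{ik}Z_{kj}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:small}
|\xi^*h(Z)\eta|^2\le\frac1{64}\sum_{i,k}|Z_{ik}^*\xi|^2\sum_{k,j}|Z_{kj}\eta|^2\le\frac1{64},\qquad\|Z\|_{R\cap C}\le1.
\end{equation}
On level $n$, the point $Z^0_{ij}=\frac8ne_{ij}$ has norm $8/\sqrt n<1$ and satisfies $h(Z^0)=Z^0$.

Let $Y$ be the space of convergent sequences $w=(w_l)_{l\ge1}$ in $\C^{n^2}$, with limits $w_\infty$. Put $\nu(w)^2=\sum2^{-l}|w_l|^2$ and
\[
\Phi(w)=\max\Bigl\{\tfrac12,\ \sup_l|w_l|\Bigr\}+\sum_l2^{-l}\Bigl(|w_l|+2^{-l-3}\nu(w)-\tfrac12\Bigr)_+ .
\]
The convex set $\{\Phi<1\}$ is the open unit ball of a norm on $Y$ equivalent to the supremum norm. If $\Phi(w)=1$, then some term of the series is positive, and consequently $|w_\infty|<1$. The norm is strictly convex. Indeed, along a segment in $\{\Phi=1\}$ every term of $\Phi$ is affine, and a positive term forces the Hilbertian norm $\nu$ to be affine on a subsegment. That subsegment would lie on a ray from the origin, which is impossible.

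Define an operator space $E$, with first level $Y$, by
\[
\|W\|=\max\bigl\{\|W\|_{\min(Y)},\ \|W_\infty\|_{R\cap C}\bigr\}.
\]
It satisfies condition (b) of Proposition \ref{prop:test}. To see this, choose $u,v$ as in the proof of Corollary \ref{cor:examples}(2) and shrink $v$, using $|u_\infty|<1$. So $E$ satisfies condition (iii) of Theorem \ref{thm:operator}.

Now let $f(W)_l=(1-2^{-l})W_l+2^{-l}h(W_\infty)$. Then $f(W)_\infty=W_\infty$. For $W\in\fB_E$ put $w=\xi^*W\eta$ and $w'=\xi^*f(W)\eta$. By \eqref{eq:small},
\[
|w'_l|\le(1-2^{-l})|w_l|+2^{-l-3}.
\]
So the first term of $\Phi$ does not increase from $w$ to $w'$, and $\nu(w')<1$. If $|w_l|\ge1/4$, then $|w'_l|+2^{-l-3}\nu(w')\le|w_l|$. If $|w_l|\le1/4$, then the $l$th term of the series vanishes at $w'$. Thus $\Phi(w')\le\Phi(w)<1$, and $f$ is a quadratic self map of $\fB_E$ with $f(0)=0$.

The fixed points of $f$ are the constant sequences in $\fB_E$ whose value is fixed by $h$. The only scalar one is $0$, and $\ker(Df(0)-I)=0$. Nevertheless, the constant sequence $Z^0$ is fixed, and it lies in $\fB_E$ by \eqref{eq:small}.
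\end{example}

\begin{rem}
Two questions about fixed point sets that miss the origin are not settled here. In an invariant quantization every linear section is a fixed point set, namely that of an orthogonal projection, but we have not determined which of the other affine sections occur. For a general operator ball we have no criterion for the fixed point sets of \emph{all} self maps to be affine. Example \ref{ex:offcenter} shows that such a criterion must be stronger than that of Theorem \ref{thm:operator}, even when the first level is Euclidean.
\end{rem}

\end{document}
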